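\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bi}{\mathbf i}
\newcommand{\bk}{\mathbf k}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\ft}{\mathsf t}
\newcommand{\fe}{\mathsf e}

\title{Optimal high-dimensional Berry--Esseen bounds for\\ $m$-dependent and graph-dependent random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

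\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case error of the Gaussian approximation over hyper-rectangles for sums of $p$-dimensional random vectors with a dependency graph and moments of order $q\in(2,3]$. For $m$-dependent samples with third moments, the rate is $(\log ep)^{3/2}(n/m)^{-1/2}$. It contains no logarithm of $n$, and only the covariance of the whole sum has to be nondegenerate. A lower bound matches our general bound up to an absolute constant, jointly in the dimension, the moment sum, the degree of the graph and the smallest eigenvalue, which may be zero. For bounded samples we remove the eigenvalue condition at the price of a factor $\log^2 n$. The proofs use an interpolation that cancels third-order terms against added or subtracted Gaussian noise, a weighted anti-concentration inequality, and a comparison of cumulants with variances.

\medskip\noindent\emph{Keywords:} high-dimensional inference, central limit theorem, Berry--Esseen bound, $m$-dependence, dependency graph.
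\end{abstract}

\section{Introduction}

Simultaneous inference on many parameters is usually calibrated by replacing a sum of random vectors with a Gaussian vector. Observations recorded over time, in space or on a network are dependent, and it matters how much accuracy this dependence costs.

For centered $X_1,\dots,X_n\in\R^p$ with sum $W$, and $Y\sim N(0,\Var W)$, we study
\[
\mu=\mu(W,Y):=\sup_A|\P[W\in A]-\P[Y\in A]|,
\]
where $A$ ranges over all hyper-rectangles. For independent samples, the theory begun by Chernozhukov, Chetverikov and Kato (2013) is now nearly complete. With nondegenerate covariance, the rate $n^{-1/2}$ was reached up to logarithms by Lopes (2022), Kuchibhotla and Rinaldo (2020) and Chernozhukov, Chetverikov and Koike (2023). Aronow and Lopatto (2026) obtained the optimal rate $(\log ep)^{3/2}n^{-1/2}$ for bounded summands. Without an eigenvalue condition, Gao and Zhang (2026), Lopes and Masini (2026) and Chernozhukov, Chetverikov, Kato and Koike (2026) improved the earlier rate $n^{-1/4}$. The last paper loses only a factor $\sqrt{\log n}$ for bounded summands. Su and Sun (2026) treat martingales.

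For $m$-dependent samples and $p=1$, the optimal rate is due to Shergin (1980). Scalar bounds for dependency graphs were given by Chen and Shao (2004), Janisch and Leh\'ericy (2022), Cai, Shao and Zhang (2026) and, under truncated moments, Janisch (2026). In high dimensions, Chang, Chen and Wu (2024) obtained the rate $n^{-1/6}$ without an eigenvalue condition, and Fang and Koike (2021) obtained $n^{-1/4}$ under local dependence and nondegeneracy. Our starting point is Bong, Kuchibhotla and Rinaldo (2022), who reached $(n/m)^{-1/2}$ under third moments, with the logarithmic factor
\[
\log(en/m)\,(\log ep)^2\sqrt{\log(epn/m)}.
\]
They assume eigenvalue bounds for every block of consecutive samples, and they ask for an extension to dependency graphs. Their sequel (2023) allows averaged and higher moments. It keeps this factor under third moments and assumes lower bounds on conditional covariances.

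We replace this factor by the optimal $(\log ep)^{3/2}$, for arbitrary dependency graphs and with assumptions on $\Var W$ alone. We then show that under third moments the dependence on the smallest eigenvalue cannot be improved, whereas for bounded samples it can be removed.

\section{Summation of locally dependent random vectors}

A graph on $[n]$ is a \emph{dependency graph} if $(X_i)_{i\in I}$ and $(X_j)_{j\in J}$ are independent whenever $I$ and $J$ are disjoint and no edge joins them. Let $N_i$ consist of $i$ and its neighbors, let $N(I)=\bigcup_{i\in I}N_i$, and suppose that $|N_i|\le D$ for all $i$. Independent samples have $D=1$, and $m$-dependent samples have $D=2m+1$. Put
\[
\Sigma=\Var W,\qquad L=\log(ep),\qquad \beta_q=D^{q-1}\sum_{i=1}^n\E\|X_i\|^q .
\]

For $r=(r^+,r^-)\in\R^{2p}$ and $x\in\R^p$, let
\[
\iota x=(x,-x),\qquad M_r(x)=\max_{\alpha\le 2p}(\iota x-r)_\alpha,\qquad A_r=\{x:M_r(x)\le0\}.
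\]
We call the indices $\alpha$ \emph{faces}. The rectangle $A_r$ is nonempty exactly when $r$ lies in the cone $\cC=\{r:r_k^++r_k^-\ge0\text{ for all }k\}$. With $\Delta(r)=\P[W\in A_r]-\P[Y\in A_r]$, we have $\mu=\sup_r|\Delta(r)|$.

\medskip\noindent{\bf Notation.} For vectors and tensors, $\|\cdot\|$ is the largest absolute entry and $\|\cdot\|_1$ is the sum of the absolute entries. The constants $C,c>0$ are absolute and may change from line to line. We write $\one$ for the vector of ones, $Z$ for a standard Gaussian vector and $\E[U;E]$ for $\E[U1_E]$. Auxiliary random variables are independent of everything else.

\section{High-dimensional Berry--Esseen bounds for locally dependent random samples}

We assume, for some $\sigma>0$ and $\lambda\ge0$, that
\begin{align}
\min_k\Sigma_{kk}&\ge\sigma^2,\tag{MIN-VAR}\label{var}\\
\Sigma&\succeq\lambda^2I_p.\tag{MIN-EV}\label{ev}
\end{align}
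The second condition is void when $\lambda=0$.

\begin{theorem}\label{t1}
Suppose that \eqref{var} and \eqref{ev} hold.
\begin{enumerate}
\item[(i)] If $2<q\le3$, then
\[
\mu\le C\min\left\{\frac{L^{q/2}\beta_q}{\sigma\lambda^{q-1}},\ \frac{L^{3/2-1/q}\beta_q^{1/q}}{\sigma}\right\}.
\]
\item[(ii)] If $q\ge3$ and $\lambda>0$, then
\[
\mu\le\frac{CL^{3/2}}{\sigma}\left\{\frac{D^2}{\lambda^2}\max_k\sum_{i=1}^n\E|X_{ik}|^3+\Big(\frac{\beta_q}{\lambda^2}\Big)^{1/(q-2)}\right\}.
\]
\end{enumerate}
\end{theorem}

To our knowledge, the first bound in (i) is new even for independent samples. Part (ii) has the same leading moment terms as the bounds of Bong et al.\ (2023), with smaller logarithmic factors for every $q$. With $D=1$ and $q\to\infty$ it gives the theorem of Aronow and Lopatto (2026).

Part (i) is optimal for all values of its parameters.

\begin{theorem}\label{t2}
Let $p\ge2$, $D\ge1$, $2<q\le3$, $\beta>0$, $\sigma>0$ and $0\le\lambda\le\sigma$. For some $n$ there is a sample satisfying \eqref{var}, \eqref{ev} and $\beta_q\le\beta$ such that
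\[
\mu\ge c\min\left\{1,\ \frac{L^{q/2}\beta}{\sigma\lambda^{q-1}},\ \frac{L^{3/2-1/q}\beta^{1/q}}{\sigma}\right\}.
\]
It can be chosen $(D-1)$-dependent, and i.i.d.\ if $D=1$.
\end{theorem}

Lower bounds for independent sums in particular regimes were given by Chernozhukov et al.\ (2023, 2026). The latter paper identifies the order of the last term up to a power of $\log n$.

Thus third moments alone cannot give the rate $n^{-1/2}$ for singular $\Sigma$. For bounded samples, the eigenvalue condition is unnecessary.

\begin{theorem}\label{t3}
Suppose that \eqref{var} holds and that $\|X_i\|\le B$ almost surely for all $i$. Then
\[
\mu\le CD^5\,\frac B\sigma\,L^{3/2}\log^2(en).
\]
\end{theorem}

In the normalization of Bong et al.\ (2022), these results read as follows.

\begin{corollary}\label{c1}
Let the sample be $m$-dependent with $1\le m\le n$. Put $n_{\rm eff}=n/m$ and $\nu_3=n^{-1}\sum_i\E\|X_i\|^3$, and suppose that $\min_k\Sigma_{kk}\ge\sigma_{\min}^2nm$.
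\begin{enumerate}
\item[(i)] If $\Sigma\succeq\underline\sigma^2nm\,I_p$, then
$\displaystyle \mu\le\frac{C\nu_3}{\sigma_{\min}\underline\sigma^2}\,\frac{(\log ep)^{3/2}}{\sqrt{n_{\rm eff}}}$.
\item[(ii)] If $\|X_i\|\le B$ for all $i$, then
$\displaystyle \mu\le\frac{CB}{\sigma_{\min}}\,\frac{(\log ep)^{3/2}\log^2(en_{\rm eff})}{\sqrt{n_{\rm eff}}}$, even if $\Sigma$ is singular.
\end{enumerate}
\end{corollary}

\section{Sketch of Proof}

The upper bounds use the following inequality, usually for $(Y,-Y)$.

\begin{lemma}[Nazarov, 2003; Chernozhukov et al., 2017]\label{naz}
If $G$ is a Gaussian vector in $\R^d$ with arbitrary mean and coordinate variances at least $\sigma^2$, then $\P[u<\max_kG_k\le u+s]\le Cs\sqrt{\log(ed)}/\sigma$ for all $u\in\R$ and $s>0$.
\end{lemma}

Put $a=\sqrt L/\sigma$. For $s\ge\delta$, a boundary layer of width $s$ around a rectangle contains $W$ with probability at most $Cs\cA$, where $\cA=a+\mu/\delta$. As in Chernozhukov et al.\ (2023), we smooth at scale $\delta$ and interpolate between $W$ and $Y$. For $q=3$ the aim is
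\[
\mu\le Ca\delta+C\frac{L\beta_3}{\lambda^2}\Big(a+\frac\mu\delta\Big),
\]
which gives the theorem when $\delta$ is a large multiple of $L\beta_3/\lambda^2$.

The first difficulty is dependence. The local expansion of Stein's method (Barbour, Karo\'nski and Ruci\'nski, 1989) requires anti-concentration of $W$ weighted by large summands. Chen and Shao (2004) and Bong et al.\ (2022) obtain such bounds by recursion over partial sums. We observe that a large summand can either be decoupled from $W$, or has a neighborhood with a much larger total. After summing over the graph, the second case costs only a fraction of the quantity being estimated. No induction over subsamples is needed.

The second difficulty is that the third-order term contributes equally at each dyadic smoothing scale, which produces a logarithm. Its off-diagonal part is controlled by a \emph{nonnegative} sum $\cR$ of mixed second derivatives. Adding a little isotropic noise along the interpolation creates a term $-\cR$, and subtracting noise creates $+\cR$. We use one path for each direction of the inequality, so that $\cR$ always has the favorable sign.

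For Theorem \ref{t3} we expand to order $\log n$ in cumulants. The analysis follows the strategy of Gao and Zhang (2026) and Chernozhukov et al.\ (2026), who measure moment tensors relative to $\Sigma$ and bound derivatives by the probabilities of thin layers. Under independence, such relative moment bounds are immediate. Under dependence they are not, because $\Sigma$ can be much smaller than $\sum_i\Var X_i$. Lemma \ref{cum} derives them from the nonnegativity of variances under local changes of measure.

\section{Discussion}

Theorems \ref{t1} and \ref{t2} settle the problem, up to absolute constants, when the information on the sample is a moment sum of order $q\in(2,3]$ together with \eqref{var} and \eqref{ev}. They cover $m$-dependent sequences, finite-range random fields and network data in the same way.

We do not claim that Theorem \ref{t1}(ii) is optimal for every $q>3$. In Theorem \ref{t3}, the factor $BL^{3/2}/\sigma$ is necessary already for independent samples (Chernozhukov et al., 2023), but we do not expect $D^5$ or $\log^2(en)$ to be sharp. Removing all powers of $\log n$ there is open even under independence (Chernozhukov et al., 2026).

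\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Aronow, P. M. and Lopatto, P. (2026). Optimal central limit theorem for bounded random variables in high dimensions. arXiv:2609.07067.

Barbour, A. D., Karo\'nski, M. and Ruci\'nski, A. (1989). A central limit theorem for decomposable random variables with applications to random graphs. \emph{J. Combin. Theory Ser. B} 47.

Bong, H., Kuchibhotla, A. K. and Rinaldo, A. (2022). High-dimensional Berry--Esseen bound for $m$-dependent random samples. arXiv preprint.

Bong, H., Kuchibhotla, A. K. and Rinaldo, A. (2023). Dual induction CLT for high-dimensional $m$-dependent data. arXiv:2306.14299.

Cai, Z.-J., Shao, Q.-M. and Zhang, Z.-S. (2026). Refined Berry--Esseen bounds under local dependence. arXiv:2602.02217.

Chang, J., Chen, X. and Wu, M. (2024). Central limit theorems for high dimensional dependent data. \emph{Bernoulli} 30.

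Chen, L. H. Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. \emph{Ann. Probab.} 32.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Detailed proof of Nazarov's inequality. arXiv:1711.10696.

Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

Chernozhukov, V., Chetverikov, D. and Koike, Y. (2023). Nearly optimal central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Appl. Probab.} 33.

Cordero-Erausquin, D. and Ledoux, M. (2012). Hypercontractive measures, Talagrand's inequality, and influences. \emph{Lecture Notes in Math.} 2050.

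Fang, X. and Koike, Y. (2021). High-dimensional central limit theorems by Stein's method. \emph{Ann. Appl. Probab.} 31.

Gao, Z. and Zhang, W. (2026). Cubic-root Gaussian approximation under unrestricted covariance. arXiv:2608.30221.

Janisch, M. (2026). A truncated-moment Berry--Esseen bound for dependency graphs. arXiv:2611.36519.

Janisch, M. and Leh\'ericy, T. (2022). Berry--Esseen-type estimates for random variables with a sparse dependency graph. arXiv:2212.02590.

Janson, S. (1988). Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. \emph{Ann. Probab.} 16.

Kuchibhotla, A. K. and Rinaldo, A. (2020). High-dimensional CLT for sums of non-degenerate random vectors: $n^{-1/2}$-rate. arXiv:2009.13673.

Lopes, M. E. (2022). Central limit theorem and bootstrap approximation in high dimensions: near $1/\sqrt n$ rates via implicit smoothing. \emph{Ann. Statist.} 50.

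Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

Nazarov, F. (2003). On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.} 1807.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34.

Shergin, V. V. (1980). On the convergence rate in the central limit theorem for $m$-dependent random variables. \emph{Theory Probab. Appl.} 24.

Su, Z.-Y. and Sun, X. (2026). Optimal high-dimensional martingale CLTs over rectangles. arXiv:2611.27929.
\par}

\appendix
\section{Proofs}

\subsection{Detailed proof of Theorem \ref{t1}}

Put $b_i=D\|X_i\|$ and
\[
Q_j(\rho)=D^{j-1}\max_k\sum_i\E[|X_{ik}|^j;b_i\le\rho],\qquad
V(\rho)=D\sum_i\E[\|X_i\|^2;b_i>\rho],
\]
and let $\cE(\rho)=V(\rho)/\rho+Q_4(\rho)/\rho^3$. We use three lemmas, which are proved below. The first is a standard smoothing inequality. The second is a variant of estimates of Chernozhukov et al.\ (2023, Section 6) and Aronow and Lopatto (2026, Section 3).

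\begin{lemma}\label{smooth}
For every random vector $\xi\in\R^{2p}$, we have $\mu\le2\sup_{r\in\cC}|\E\Delta(r+\xi)|+Ca\,\E\|\xi\|$.
\end{lemma}

\begin{lemma}\label{deriv}
Let $\rho>0$ and $u(r)=\P[\rho\sqrt L\,Z\in A_r]$ for $r\in\cC$. There is a random vector $\zeta\in\R^p$ such that, for all $r\in\cC$ and $1\le j\le4$,
\[
\sum_{\ba\in[2p]^j}\ \sup_{r'\in\cC,\ \|r'-r\|\le16\rho}|\partial_\ba u(r')|\le C\rho^{-j}\,\P[16\rho<M_r(\zeta)\le17\rho].
\]
\end{lemma}

\begin{lemma}\label{stein}
Let $0<\rho\le s$. Let $\fd:\R^p\to[0,\infty)$ be a random function, independent of the sample and $1$-Lipschitz for $\|\cdot\|$, with $\P[\fd(W)\le u]\le\cA u$ for all $u\ge s$. Let $f\in C^4(\R^p)$ satisfy
\begin{equation}\label{env}
\sum_{\bk\in[p]^j}\sup_{\|v\|\le16\rho}|\partial_\bk f(x+v)|\le\rho^{1-j}s^{-1}\,\P[\fd(x)\le s]\qquad(x\in\R^p,\ 1\le j\le4).
\end{equation}
Then there is a deterministic tensor $T$ with $\|T\|\le CQ_3(\rho)$ such that
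\[
\big|\E[W\cdot\nabla f(W)-\langle\Sigma,\nabla^2f(W)\rangle-\langle T,\nabla^3f(W)\rangle]\big|\le C\cA\,\cE(\rho).
\]
\end{lemma}

Both parts of the theorem follow from one bound.

\begin{proposition}\label{main}
Let $\lambda>0$, $\rho_*=\lambda/\sqrt L$ and $0\le\tau\le\rho_*$. Then
\[
\mu\le CaL\Big(\tau+\frac\beta{\lambda^2}\Big),\qquad\text{where}\quad
\beta=Q_3(\tau)+D\sum_i\E[\|X_i\|^2\min(b_i,\rho_*);b_i>\tau].
\]
\end{proposition}

\begin{proof}
\emph{Step 1: scales.} For an absolute constant $K\ge1$ to be chosen last, put
\[
\gamma=\tau+\beta/\lambda^2,\quad\delta=KL\gamma,\quad\cA=a+\mu/\delta,\quad
\rho_0=\min(\gamma,\rho_*),\quad\rho_t^2=\rho_0^2+t\rho_*^2/4
\]
for $0\le t\le1$. No constant below depends on $K$. We have $\tau\le\rho_0\le\rho_t\le2\rho_*$ and $dt=8\rho_t\,d\rho_t/\rho_*^2$.

For $\rho\in[\rho_0,2\rho_*]$, the definitions give $Q_3(\rho)\le2\beta$ and $\rho^2\cE(\rho)\le4\beta$. They also give
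\[
Q_4(\rho)\le\tau Q_3(\tau)+D\sum_i\E[\|X_i\|^2b_i^2;\tau<b_i\le\rho].
\]
By Fubini's theorem, $\int_{\rho_0}^{2\rho_*}\rho\,\cE(\rho)\,d\rho\le C\beta$. Using this for $t\le1/2$ and the pointwise bound for $t>1/2$, we obtain
\begin{equation}\label{Eint}
\int_0^1\frac{\cE(\rho_t)}{\sqrt{1-t}}\,dt\le\frac{C\beta}{\rho_*^2}.
\end{equation}

\emph{Step 2: the interpolation.} Let $\omega\in C^1[0,1]$ satisfy $\omega(0)=L\rho_0^2$ and $|\dot\omega|\le\lambda^2/4$. All estimates before Step 5 are uniform in $\omega$. We have
\[
t\Sigma+\omega(t)I\succeq t\Sigma/2+L\rho_t^2I .
\]
Hence $G_t\sim N(0,t\Sigma+\omega(t)I)$ can be written as $\rho_t\sqrt L\,Z+G_t'$, with independent terms and $\Var G_t'\succeq t\Sigma/2$. Let $w$ have the symmetric triangular density $\psi$ on $[0,2\delta]$, so that $\psi\le\delta^{-1}$ and $|\psi'|\le\delta^{-2}$. For $r\in\cC$ define
\[
F_t(r)=\P[\sqrt{1-t}\,W+G_t\in A_{r+w\one}],
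\]
and define $\tilde F_t$ in the same way with $Y$ in place of $W$. Then $|F_t-\tilde F_t|\le\mu\le\delta\cA$ and $F_1=\tilde F_1$.

Fix $t<1$ and write $\rho=\rho_t$ and $s=19\max(\rho,\delta)$. With $\zeta$ from Lemma \ref{deriv}, let
\[
\fd(x)=|M_r(\sqrt{1-t}\,x+G_t'+\zeta)|.
\]
Condition on $G'_t$ and $\zeta$, and replace $W$ by $Y$ at cost $2\mu$. Since $\sqrt{1-t}\,Y+G_t'$ has covariance at least $\Sigma/2$, Lemma \ref{naz} gives $\P[\fd(W)\le u]\le C\cA u$ for $u\ge\delta$.

For real $M$, the integral $\int1\{16\rho<M-w\le17\rho\}\psi(w)\,dw$ is at most $\min(1,\rho/\delta)$, and it vanishes unless $|M|\le s$. By Lemma \ref{deriv}, the function
\[
f(x)=\P[\sqrt{1-t}\,x+G_t\in A_{r+w\one}]
\]
therefore satisfies \eqref{env} after division by $C\sqrt{1-t}$. The same argument gives, for $1\le j\le4$,
\begin{equation}\label{Fb}
\sum_{\ba\in[2p]^j}\sup_{r'\in\cC,\ \|r'-r\|\le16\rho}|\partial_\ba F_t(r')|\le C\cA\rho^{1-j},\qquad
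\|\nabla^j\tilde F_t\|_1\le Ca\rho_*^{1-j}.
\end{equation}
For the second bound, note that $\Sigma+\omega(t)I\succeq\Sigma/2+\lambda^2I/4$, and apply Lemma \ref{deriv} at scale $\rho_*/2$ together with Lemma \ref{naz}.

\emph{Step 3: derivatives in the direction $\one$.} Put
\[
g=g(\rho)=\min(\rho/\delta,\delta/\rho)^{1/4}+\rho/\rho_*\le3 .
\]
We claim that, for $j=2,3$ and directions $v_l\in\R^{2p}$ with $\|v_l\|\le1$,
\begin{equation}\label{gain}
|\partial_{v_1}\cdots\partial_{v_{j-1}}\partial_\one F_t|\le C\cA\rho^{1-j}g .
\end{equation}
If $\rho\le\delta$, move $\partial_\one$ onto $\psi$ and repeat Step 2 with $|\psi'|$ in place of $\psi$. This gives the bound $C\cA\rho^{2-j}/\delta$.

If $\rho>\delta$, by linearity we may assume that the $v_l$ have nonnegative entries, so that forward differences stay in $\cC$. Approximate the derivative of $F_t-\tilde F_t$ by its forward difference of order $j$ and step $h$. By \eqref{Fb}, that derivative is at most $2^j\delta\cA h^{-j}+Ch\cA\rho^{-j}$ in absolute value. Take $h=\rho(\delta/\rho)^{1/4}$ and add the bound \eqref{Fb} for $\tilde F_t$. This proves \eqref{gain}.

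\emph{Step 4: the third-order term.} Let $\partial_k^\pm=\partial/\partial r_k^\pm$. The operator $\ft_k=\partial_k^+-\partial_k^-$ translates the $k$th side of the rectangle, and $\fe_k=\partial_k^++\partial_k^-$ widens it. Thus $\partial_\one=\sum_k\fe_k$.

On $\cC$, the function $u$ of Lemma \ref{deriv} equals $\prod_k\{\Phi(r_k^+/\epsilon)+\Phi(r_k^-/\epsilon)-1\}$ with $\epsilon=\rho\sqrt L$, and $F_t$ is an average of translates of $u$. Hence $\ft_k^2F_t=\fe_k^2F_t$. Moreover, $\cR_{\alpha\alpha'}:=\partial_\alpha\partial_{\alpha'}F_t\ge0$ whenever $\alpha$ and $\alpha'$ are faces of different coordinates. Let $\cR$ be the sum of $\cR_{\alpha\alpha'}$ over all such ordered pairs. Then
\begin{equation}\label{ids}
\sum_k\ft_k^2F_t=\partial_\one^2F_t-\cR,\qquad
\ft_k^3F_t=\ft_k\fe_k\partial_\one F_t-\sum_{l\ne k}\ft_k\fe_k\fe_lF_t .
\end{equation}
Let $\|T\|\le C\beta$. The second identity handles the diagonal entries of $T$, and every other entry involves two different coordinates. Therefore
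\[
\Big|\sum_{j,k,l}T_{jkl}\ft_j\ft_k\ft_lF_t\Big|\le\Big|\sum_kT_{kkk}\ft_k\fe_k\partial_\one F_t\Big|+C\beta\sum_{\alpha,\alpha'}\sum_j|\ft_j\cR_{\alpha\alpha'}|.
\]
The operator $\sum_kT_{kkk}\ft_k\fe_k$ is the average of $(\sum_k\varepsilon_kT_{kkk}\ft_k)(\sum_l\varepsilon_l\fe_l)$ over independent signs $\varepsilon_k$. By \eqref{gain}, the first term on the right is at most $C\beta\cA\rho^{-2}g$.

For the second term, fix a pair and put $v_j=-\operatorname{sign}\ft_j\cR_{\alpha\alpha'}(r)$. The point $r+h\iota v$ lies in $\cC$, so Taylor's formula gives
\[
0\le\cR_{\alpha\alpha'}(r+h\iota v)\le\cR_{\alpha\alpha'}(r)-h\sum_j|\ft_j\cR_{\alpha\alpha'}(r)|+\frac{h^2}2\sup_{r'\in\cC,\ \|r'-r\|\le h}\|\nabla^2\cR_{\alpha\alpha'}(r')\|_1 .
\]
Take $h=\theta\rho$ with $0<\theta\le1$, sum over pairs and use \eqref{Fb}. We obtain
\begin{equation}\label{ridge}
\sum_{\alpha,\alpha'}\sum_j|\ft_j\cR_{\alpha\alpha'}|\le\frac{\cR}{\theta\rho}+C\cA\rho^{-2}\min(\theta,1).
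\end{equation}
By \eqref{Fb}, this also holds for $\theta>1$.

\emph{Step 5: choosing the noise.} The heat equation and \eqref{ids} give
\[
\dot F_t=\frac{\E[\langle\Sigma,\nabla^2f(W)\rangle-W\cdot\nabla f(W)]}{2(1-t)}+\frac{\dot\omega}2(\partial_\one^2F_t-\cR).
\]
Also $\E\,\partial_{jkl}f(W)=-(1-t)^{3/2}\ft_j\ft_k\ft_lF_t$. Lemma \ref{stein} and Steps 3 and 4 now show that, for an absolute constant $C_1$ and every $\theta>0$,
\[
\Big|\dot F_t+\frac{\dot\omega}2\cR\Big|\le\frac{C_1\beta}{\theta\rho}\,\cR+C\cA\left\{\frac{|\dot\omega|g}\rho+\frac{\beta(g+\min(\theta,1))}{\rho^2}+\frac{\cE(\rho)}{\sqrt{1-t}}\right\}.
\]
Choose
\[
\theta=\sqrt g+\frac{8C_1\beta}{\lambda^2\rho},\qquad\dot\omega=\pm\frac{2C_1\beta}{\theta\rho}.
\]
Both choices of sign satisfy $|\dot\omega|\le\lambda^2/4$. Since $\cR\ge0$, in each case
\[
\pm\dot F_t\le C\cA\left\{\frac\beta{\rho^2}\Big(\sqrt g+\min(1,\gamma/\rho)\Big)+\frac{\cE(\rho)}{\sqrt{1-t}}\right\}.
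\]
The integrals of $\sqrt g$ and $\min(1,\gamma/\rho)$ against $d\rho/\rho$ over $[\rho_0,2\rho_*]$ are at most $C$. Together with \eqref{Eint}, this gives $\pm(F_1-F_0)\le C\cA\beta/\rho_*^2$.

The change of noise is also harmless on the Gaussian side. We have $\partial_t\tilde F_t=\frac12\dot\omega\sum_k\ft_k^2\tilde F_t$ and $\theta\ge(\rho/\rho_*)^{1/2}$. By \eqref{Fb},
\[
|\tilde F_1-\tilde F_0|\le\frac{Ca}{\rho_*}\int_0^1|\dot\omega|\,dt\le\frac{Ca\beta}{\rho_*^3}\int_0^{2\rho_*}\sqrt{\rho_*/\rho}\,d\rho\le\frac{Ca\beta}{\rho_*^2}.
\]
The two paths have the same $F_0$ and the same $\tilde F_0$, and each has $F_1=\tilde F_1$. Consequently
\[
|F_0-\tilde F_0|\le C\cA\beta/\rho_*^2\le C\cA\delta/K=C(a\delta+\mu)/K .
\]
Finally, $F_0(r)-\tilde F_0(r)=\E\Delta(r+\xi)$ with $\xi=w\one-\iota G_0$, and $\E\|\xi\|\le2\delta+C\rho_0L\le C\delta$. Lemma \ref{smooth} gives $\mu\le Ca\delta+C\mu/K$. A large absolute $K$ proves the proposition.
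\end{proof}

We now deduce Theorem \ref{t1}. Given $\lambda'>0$, add $k$ independent copies of $\lambda'Z/\sqrt k$ to the sample as isolated vertices. Then \eqref{ev} holds with $\lambda'$, and the contribution of the new vectors to $\beta$ tends to zero as $k\to\infty$. By Lemma \ref{smooth},
\[
\mu\le2\mu(W+\lambda'Z,Y+\lambda'Z)+CL\lambda'/\sigma.
\]
Thus Proposition \ref{main} holds with any $\lambda'>0$ in place of $\lambda$, at the cost of an extra term $CL\lambda'/\sigma$.

For (i), take $\tau=0$, so that $\beta\le\beta_q\rho_*^{3-q}$. The choice $\lambda$ gives the first bound, and $\lambda'=\beta_q^{1/q}L^{1/2-1/q}$ gives the second. For (ii), take $\tau=(\beta_q/\lambda^2)^{1/(q-2)}$, so that $\beta\le Q_3(\infty)+\beta_q\tau^{3-q}=Q_3(\infty)+\tau\lambda^2$. Use $\lambda$ if $\tau\le\lambda/\sqrt L$, and use $\lambda'=\tau\sqrt L$ otherwise. \qed

\subsection{Proof of Theorem \ref{t2}}

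Replacing each term $X_i$ of an independent sample by $D$ identical copies of $X_i/D$ changes neither $W$ nor $\beta_q$. So it suffices to treat $D=1$. Put
\[
\lambda_0=\beta^{1/q}L^{1/2-1/q},\qquad u_0=\max(\lambda,\lambda_0),\qquad\eta=\frac{L\lambda_0^q}{\sigma u_0^{q-1}}=\frac{L^{q/2}\beta}{\sigma u_0^{q-1}} .
\]
We must show that $\mu\ge c\min(1,\eta)$. By decreasing $\beta$ we may assume $\eta\le1$, which implies $u_0\le\sigma$.

Let $l=\lceil\sqrt p\rceil$ and $k=\lfloor p/l\rfloor$, so that $\log l$ and $\log(ek)$ are at least $cL$. We use $kl$ coordinates indexed by $(g,j)\in[k]\times[l]$. Any remaining coordinates of $W$ are taken to be independent $N(0,\sigma^2)$ variables. For $K\ge1$, put
\[
h=Ku_0/\sqrt L,\qquad\nu=\beta/(2h^q),\qquad u_1^2=u_0^2+\nu h^2 .
\]
Then $\nu h^2\le u_0^2(\lambda_0/u_0)^q\le u_0^2$, and hence $\nu h^2/(3u_0)\le u_1-u_0\le\sigma/L$.

Let the $X_i$ be i.i.d.\ copies of
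\[
\big(n^{-1/2}(\sigma G_g+u_0Z_{gj})+h\chi\varepsilon_{gj}\big)_{g,j}.
\]
Here $G_g$ and $Z_{gj}$ are standard normal, $\varepsilon_{gj}$ are uniform signs, $\chi$ is Bernoulli with mean $\nu/n$, and all are independent. Conditions \eqref{var} and \eqref{ev} hold. Since $q>2$, we have $\beta_q\to\nu h^q=\beta/2$ as $n\to\infty$, so $\beta_q\le\beta$ for large $n$.

Define $M_u=\max_{g,j}(\sigma G_g+uZ_{gj})$. The maximum of $Y$ over our $kl$ coordinates has the law of $M_{u_1}$. The maximum of $W$ is at most a copy of $M_{u_0}$ plus $h\sum_i\chi_i$, and the latter has mean $h\nu$.

Talagrand's inequality for the standard Gaussian measure (see Cordero-Erausquin and Ledoux, 2012) states that, for Lipschitz $f$,
\[
\Var f\le C\sum_i\frac{\|\partial_if\|_{L^2}^2}{1+\log(\|\partial_if\|_{L^2}/\|\partial_if\|_{L^1})}.
\]
By symmetry the maximizing pair $(g,j)$ is uniform, so $\Var M_u\le C\sigma^2/L$ for $u\in[u_0,u_1]$. Also $|\E M_u-\E M_{u_0}|\le C\sqrt L(u_1-u_0)\le C\sigma/\sqrt L$.

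Let $Z_u^*=dM_u/du$, the value of $Z_{gj}$ at the maximizing pair. If $g_0$ maximizes $G_g$, then $Z_u^*\ge\max_jZ_{g_0j}$. Thus $\E Z_u^*\ge c\sqrt L$, while $\E(Z_u^*)^2\le CL$. By the Chebyshev and Cauchy--Schwarz inequalities, there is an interval $I$ of length $C\sigma/\sqrt L$, centered at $\E M_{u_0}$, such that $\E[Z_u^*;M_u\in I]\ge c\sqrt L$ for all $u\in[u_0,u_1]$. These constants do not depend on $K$.

The projection $\pi_I$ onto $I$ is nondecreasing and $1$-Lipschitz. Therefore
\[
|I|\,\mu\ge\E\pi_I(M_{u_1})-\E\pi_I(M_{u_0})-h\nu\ge c\sqrt L(u_1-u_0)-h\nu\ge(cK/3-1)h\nu .
\]
For a large absolute $K$ this gives $\mu\ge ch\nu\sqrt L/\sigma=c\eta/(2K^{q-1})$. \qed

\subsection{Proof of Theorem \ref{t3}}

We need two further lemmas. Write $\kappa(\cdot,\dots,\cdot)$ for the joint cumulant and $\Delta_\Gamma=\sum_{\alpha,\alpha'}\Gamma_{\alpha\alpha'}\partial_\alpha\partial_{\alpha'}$.

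\begin{lemma}\label{cum}
Suppose that $\|X_i\|\le B$ for all $i$. For every $j\ge1$, every vector $u$ and all coordinates $k_1,\dots,k_j$,
\[
|\kappa(u\cdot W,u\cdot W,W_{k_1},\dots,W_{k_j})|\le c_j\,u^\top\Sigma u,\qquad c_j=D^4(Cj^2DB)^j .
\]
\end{lemma}

\begin{lemma}\label{tube}
Let $\Psi$ be the distribution function of $G\sim N(0,\Gamma)$ in $\R^d$, where $\Gamma$ is positive definite with unit diagonal. For $\ell\ge1$ and $r\in\R^d$,
\[
-\partial_\one\Delta_\Gamma\Psi(r)\le\partial_\one\Psi(r)+C\ell^{3/2}\,\P\big[0<\max_\alpha(G_\alpha-r_\alpha)\le\ell^{-1/2}\big]+Cd^2e^{-\ell/4}.
\]
\end{lemma}

\emph{Step 1: smoothing.} Divide each coordinate by its standard deviation, replace $X_i$ by $\iota X_i$, and write $B$ for $B/\sigma$. The dimension is now $d=2p$, the variances equal one, and $\Delta(r)$ is the difference of the distribution functions of $W$ and $Y$. Note that $B\ge1/n$. For large absolute constants $K_0$ and $K$, put
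\[
m_0=\lceil3\log(en)\rceil,\quad\ell=12\log(end),\quad\rho=K_0m_0^2DB,\quad\delta=KD^5B\ell m_0,\quad\cA=\sqrt L+\mu/\delta .
\]
Let $w$ be uniform on $[0,\delta]$. Let $G$ be any centered Gaussian vector with unit variances, and let $y\in\R^d$. By Lemma \ref{naz}, the variable $M=\max_\alpha(\sqrt{1-t}\,W+\sqrt t\,G-y)_\alpha$ falls in any interval of length $\delta$ with probability at most $C\delta\cA$. Hence
\begin{equation}\label{dens}
M-w\text{ has a density bounded by }C\cA .
\end{equation}

Fix $r$ and set
\[
\Lambda_\alpha(x)=e^{(x_\alpha-r_\alpha-w)/\rho},\qquad\Lambda=\sum_\alpha\Lambda_\alpha,\qquad h=e^{-\Lambda}.
\]
For $\theta>0$, the function $e^{-\theta\Lambda}$ is a product of survival functions. It is therefore an average of indicators $1\{x\le y+w\one\}$ over a random vector $y$ independent of $w$. For $\theta=1$, the coordinates of $(r-y)/\rho$ are standard Gumbel variables, so $\E\|r-y\|\le C\rho L$. Lemma \ref{smooth} gives
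\begin{equation}\label{sm3}
\mu\le2\sup_r|\E h(W)-\E h(Y)|+C\sqrt L(\delta+\rho L).
\end{equation}

For $\bk\in[d]^k$, the function $g_\bk=\Lambda_{k_1}\cdots\Lambda_{k_k}e^{-\Lambda}$ is log-concave, and $\sum_\bk g_\bk=\Lambda^ke^{-\Lambda}\le k!$. By the chain rule, for $\ba\in[d]^j$,
\begin{equation}\label{faa}
\partial_\ba h=\rho^{-j}\sum_\pi(-1)^{|\pi|}g_{\ba/\pi}.
\end{equation}
Here $\pi$ runs over the partitions of $[j]$ on whose blocks $\ba$ is constant, and $\ba/\pi$ lists the values of $\ba$ on the blocks. The sum of $|\pi|!$ over all partitions of $[j]$ is at most $j^j$. In particular, $\|\nabla^jh\|_1\le(j/\rho)^j$.

\emph{Step 2: cumulant expansion.} Apply identity \eqref{dec} below repeatedly, without truncation. For smooth $f$ this gives
\begin{equation}\label{hi}
\Big|\E[W\cdot\nabla f(W)]-\sum_{j=1}^{m_0}\langle T_j,\E\nabla^jf(W)\rangle\Big|\le n\,m_0!\,(2D)^{m_0}B^{m_0+1}\sup\|\nabla^{m_0+1}f\|_1 ,
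\end{equation}
where the supremum is over $\|x\|\le nB$. The tensors $T_j$ do not depend on $f$ and may be symmetrized. Taking $f(x)=e^{\theta\cdot x}$ and letting $\theta\to0$ shows that $T_j=\kappa_j/(j-1)!$, where $\kappa_j$ is the $j$th cumulant tensor of $W$.

Write $\bar g(x)=\E g(x+\sqrt t\,Y)$, with $w$ held fixed, and let $F_t=\E\bar h(\sqrt{1-t}\,W)$. With $f(x)=\bar h(\sqrt{1-t}\,x)$,
\[
\dot F_t=\frac{\E[\langle\Sigma,\nabla^2f(W)\rangle-W\cdot\nabla f(W)]}{2(1-t)}.
\]
If $K_0\ge8$, the remainder in \eqref{hi} contributes at most $n(4m_0^2DB/\rho)^{m_0+1}\le1/n$. Hence
\begin{equation}\label{Fdot}
|\dot F_t|\le\frac1n+\sum_{j=1}^{m_0-2}\frac{\E|\langle\kappa_{j+2},\nabla^{j+2}\bar h(\sqrt{1-t}\,W)\rangle|}{(j+1)!}.
\end{equation}
Using \eqref{hi} with $2$ in place of $m_0$ also gives $|\dot F_t|\le Cn$. We use this for $t<n^{-2}$, and assume $t\ge n^{-2}$ from now on.

\emph{Step 3: Hessians relative to $\Sigma$.} Let $g=g_\bk$. The function $\bar g$ is log-concave, because marginals of log-concave functions are log-concave (Pr\'ekopa, 1973). Thus $\nabla\bar g\nabla\bar g^\top/\bar g-\nabla^2\bar g\succeq0$. If $-\Sigma\preceq S\preceq\Sigma$, it follows that
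\[
|\langle S,\nabla^2\bar g\rangle|\le\cQ(g):=2I(g)-\Delta_\Sigma\bar g,\qquad I(g)=\nabla\bar g^\top\Sigma\nabla\bar g/\bar g .
\]
In particular, $\cQ(g)\ge0$. Define
\[
\cQ^*=\sum_{k\ge1}\frac1{2^{k-1}(k-1)!}\sum_{\bk\in[d]^k}\cQ(g_\bk).
\]
Apply Lemma \ref{cum} to each matrix obtained by fixing the last $j$ indices of $\kappa_{j+2}$, and use \eqref{faa}. This gives
\begin{equation}\label{kq}
|\langle\kappa_{j+2},\nabla^{j+2}\bar h\rangle|\le c_j(2j/\rho)^j\cQ^* .
\end{equation}

We next bound $I(g)$. Let $v$ be the mean of $Z$ under the law with density $g(x+\sqrt t\,\Sigma^{1/2}Z)/\bar g(x)$. Gaussian integration by parts gives $I(g)=\bar g|v|_2^2/t$. Jensen's inequality applied to $e^{v\cdot Z}$ gives $e^{|v|_2^2}\le(k!/\bar g)e^{|v|_2^2/2}$. Hence, for every $z>0$,
\[
I(g)\le\frac2t\,\bar g\log\frac{k!}{\bar g}\le\frac2t\Big(\bar g\log\frac{k!}z+z\Big).
\]
Take $z=(k-1)!\,\rho\,d^{-k}$. Since $\rho\ge1/n$, we have $\log(k!/z)\le Ck\ell$. Now sum over $\bk$ and $k$, using
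\[
\sum_{k\ge1}\frac{\Lambda^ke^{-\Lambda}}{2^{k-1}(k-1)!}=\Lambda e^{-\Lambda/2},\qquad
\sum_{k\ge1}\frac{k\Lambda^ke^{-\Lambda}}{2^{k-1}(k-1)!}\le C\Lambda e^{-\Lambda/4}.
\]
The first series converges uniformly together with its first two derivatives. We obtain
\[
\cQ^*\le\frac Ct\Big(\ell\,\overline{\Lambda e^{-\Lambda/4}}+\rho\Big)-\Delta_\Sigma\overline{\Lambda e^{-\Lambda/2}} .
\]

Evaluate this at $\sqrt{1-t}\,W$ and average over $W$ and $w$. Since $\Lambda e^{-\theta\Lambda}=\theta^{-1}\rho\,\partial_we^{-\theta\Lambda}$, the first term contributes at most $C\rho\ell\cA/t$ by \eqref{dens}.

For the last term, temporarily replace $\Sigma$ by $\Gamma=(1-\epsilon)\Sigma+\epsilon I$, both in the operator and in the Gaussian average. The term becomes an average over $y$ of
\[
-2\rho\,t^{-3/2}(\partial_\one\Delta_\Gamma\Psi)\big((y+w\one-\sqrt{1-t}\,W)/\sqrt t\big).
\]
By Lemma \ref{tube} and \eqref{dens}, its expectation is at most
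\[
C\rho\,t^{-3/2}\big(\sqrt t\,\cA+\ell^{3/2}\sqrt{t/\ell}\,\cA+n^{-3}\big)\le C\rho\ell\cA/t .
\]
We may let $\epsilon\to0$, because $\Lambda e^{-\Lambda/2}$ has bounded continuous second derivatives. Thus $\E\cQ^*(\sqrt{1-t}\,W)\le C\rho\ell\cA/t$.

\emph{Step 4: conclusion.} By \eqref{Fdot} and \eqref{kq}, for large $K_0$,
\[
|\dot F_t|\le\frac1n+\frac{CD^4\rho\ell\cA}t\sum_{j=1}^{m_0-2}\Big(\frac{Cj^2DB}\rho\Big)^j\le\frac{CD^5B\ell\cA}t .
\]
Integrating, and including the interval $t<n^{-2}$, we obtain
\[
|F_1-F_0|\le CD^5B\ell m_0\cA=C(\sqrt L\,\delta+\mu)/K.
\]
For large $K$, \eqref{sm3} yields $\mu\le C\sqrt L(\delta+\rho L)$. Since $\ell\le CLm_0$, this is at most $CD^5BL^{3/2}m_0^2$. \qed

\subsection{Proof of Corollary \ref{c1}}

For (i), apply Theorem \ref{t1}(i) with $q=3$ and $D=2m+1$, so that $\beta_3\le9m^2n\nu_3$. For (ii), sum the sample over consecutive blocks of length $m$, the last possibly shorter. The $\lceil n/m\rceil$ block sums are $1$-dependent and bounded by $mB$. Apply Theorem \ref{t3} with $D=3$. \qed

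\subsection{Proof of Lemma \ref{smooth}}

Let $h=\E\|\xi\|$, so that $\|\xi\|\le4h$ with probability at least $3/4$. Let $r\in\cC$. If $\Delta(r)\ge0$, then on this event monotonicity and Lemma \ref{naz} give $\Delta(r+4h\one+\xi)\ge\Delta(r)-Cah$. Hence
\[
\sup_{r'\in\cC}|\E\Delta(r'+\xi)|\ge\tfrac34|\Delta(r)|-\tfrac14\mu-Cah .
\]
If $\Delta(r)<0$ and $r-4h\one\in\cC$, the same inequality follows by using $r-4h\one$. In the remaining case some side of $A_r$ is shorter than $8h$, so $|\Delta(r)|\le\P[Y\in A_r]\le Cah$ and the inequality again holds. Take the supremum over $r$. \qed

\subsection{Proof of Lemma \ref{deriv}}

Put $\epsilon=\rho\sqrt L$ and let $\varphi$ be the standard normal density. Let the $\zeta_k/\epsilon$ be i.i.d.\ with density
\[
\tilde\varphi(y)=\Big(1-\frac1{2p}\Big)\varphi(y)+\frac1{4p}\varphi(y/2).
\]
For $0\le i\le3$ and $|y-y'|\le33/\sqrt L$, we have
\begin{equation}\label{oned}
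|\varphi^{(i)}(y')|\le CL^{i/2}\tilde\varphi(y).
\end{equation}
For $|y'|\le4\sqrt L$ this holds because $\varphi(y')\le C\varphi(y)$. Otherwise $|\varphi^{(i)}(y')|\le Ce^{-y'^2/3}\le Cp^{-1}e^{-y'^2/4}\le Cp^{-1}\varphi(y/2)$.

Write $u=\prod_kq_k$ with $q_k=\Phi(r_k^+/\epsilon)+\Phi(r_k^-/\epsilon)-1$. The derivative $\partial_\ba u$ vanishes if $\ba$ contains both faces of a coordinate. Otherwise let $S$ be the set of faces in $\ba$. By \eqref{oned}, a face $\alpha\in S$ of multiplicity $i$ contributes to $\partial_\ba u(r')$ a factor of absolute value
\[
\epsilon^{-i}|\varphi^{(i-1)}(r'_\alpha/\epsilon)|\le C\rho^{-i}\,\P[16\rho<(\iota\zeta-r)_\alpha\le17\rho].
\]
Each undifferentiated coordinate contributes
\[
q_k(r')\le\Big(1-\frac1{2p}\Big)^{-1}\P[-r_k^--16\rho\le\zeta_k\le r_k^++16\rho].
\]
Since $(1-\frac1{2p})^{-p}\le2$, we get $|\partial_\ba u(r')|\le C\rho^{-j}\P[E_S]$. Here $E_S$ is the event that $(\iota\zeta-r)_\alpha\in(16\rho,17\rho]$ for $\alpha\in S$, and $(\iota\zeta-r)_\alpha\le16\rho$ for all other faces. The condition on a face opposite to one in $S$ is automatic, because $r\in\cC$.

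The events $E_S$ are disjoint and contained in $\{16\rho<M_r(\zeta)\le17\rho\}$. Each $S$ arises from at most $4^4$ tuples $\ba$, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{stein}}

Write $S_i=X_i1\{b_i\le\rho\}$, $B_i=X_i-S_i$ and $V=V(\rho)$. Then $\|S_i\|\le\rho/D$ and $\sum_i\E\|B_i\|\le V/\rho$. For $J\subset[n]$, put $R_J=\sum_{j\in J}\|X_j\|$ and $W_J=W-\sum_{j\in J}X_j$.

\emph{Step 1: weighted anti-concentration.} Let
\[
H_j=\|B_j\|\,1\{\fd(W)\le16(s+b_j)\},\qquad\cH=\sum_j\E H_j<\infty.
\]
We claim that
\begin{equation}\label{wac}
\cH\le C\cA sV/\rho .
\end{equation}
The proof uses the following pointwise fact:
\begin{equation}\label{star}
|J|\le4D,\quad R_J\ge8\rho,\quad\fd(W)\le16s+2R_J\quad\Longrightarrow\quad R_J\le2\sum_{j\in J}H_j .
\end{equation}
Indeed, the indices with $b_j\le R_J/8$ contribute at most $R_J/2$ to $R_J$, and all other indices have $H_j=\|X_j\|$.

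Fix $i$ and let $J=N_i$. If $H_i>0$ and $R_J>8b_i$, then \eqref{star} applies and gives $H_i\le R_J/(8D)\le(4D)^{-1}\sum_{j\in J}H_j$. If $H_i>0$ and $R_J\le8b_i$, then $\fd(W_J)\le16s+24b_i$. Since $X_i$ is independent of $(W_J,\fd)$,
\[
\E H_i\le\frac1{4D}\sum_{j\in J}\E H_j+\E\big[\|B_i'\|;\fd(W_J)\le16s+24b_i'\big],
\]
where primes refer to a copy of $X_i$ independent of everything else.

Consider the last expectation. On $\{R_J\le24b_i'\}$ we have $\fd(W)\le16s+48b_i'$, so this event contributes at most $\cA\,\E[\|B_i\|(16s+48b_i)]$. On the complement, if $B_i'\ne0$, then $R_J>8\rho$ and $\fd(W)\le16s+2R_J$. By \eqref{star}, $\|B_i'\|\le R_J/(24D)\le(12D)^{-1}\sum_{j\in J}H_j$.

Each $j$ belongs to at most $D$ of the sets $N_i$. Summing over $i$ gives $\cH\le\cH/3+64\cA sV/\rho$, which proves \eqref{wac}.

\emph{Step 2: expansion.} Call $\bi=(i_1,\dots,i_j)$ a \emph{chain} if $i_{l+1}\in N(\{i_1,\dots,i_l\})$ for every $l<j$. At most $(j-1)!\,D^{j-1}$ chains have a prescribed entry at a prescribed position. To see this, choose for each position after the first an earlier position to which it is attached, and fill in the resulting tree starting from the prescribed entry.

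For a chain $\bi$, let $J=N(\{i_1,\dots,i_j\})$. Let $\Theta$ be a tensor of order $j$ that is a function of $X_{i_1},\dots,X_{i_j}$. For deterministic $c\in[0,1]^J$, put $W^c=W_J+\sum_{l\in J}c_lX_l$. Since $\Theta$ is independent of $W_J$, two applications of the fundamental theorem of calculus give
\begin{equation}\label{dec}
\begin{aligned}
\E\langle\nabla^jf(W^c),\Theta\rangle=\langle\E\nabla^jf(W),\E\Theta\rangle+\sum_{l\in J}\int_0^1\E\big[&c_l\langle\nabla^{j+1}f(W^{\theta c}),\Theta\otimes X_l\rangle\\
&-\langle\nabla^{j+1}f(W^{\theta\one}),(\E\Theta)\otimes X_l\rangle\big]\,d\theta .
\end{aligned}
\end{equation}
Each term under the integral has the form of the left side, for the chain $(\bi,l)$.

Start from $\E[W\cdot\nabla f(W)]=\sum_i\E\langle\nabla f(W),X_i\rangle$. At each order, split the last factor as $X_l=S_l+B_l$ and set aside the terms containing $B_l$. Apply \eqref{dec} to the other terms, stopping at order four. This gives
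\[
\E[W\cdot\nabla f(W)]=\sum_{j=1}^3\langle T_j,\E\nabla^jf(W)\rangle+\text{remainder},
\]
with deterministic tensors $T_j$. For each chain of length $j\le4$, the remainder contains a bounded number of averages, with weights in $[-1,1]$, of terms $\E\langle\nabla^jf(W^c),\Theta\rangle$. They are of two kinds:
\begin{enumerate}
\item[(a)] $\Theta=\Theta'\otimes B_{i_j}$ with $\|\Theta'\|\le(\rho/D)^{j-1}$;
\item[(b)] $j=4$, and $\Theta$ is built from $S_{i_1},\dots,S_{i_4}$ by tensor products and expectations.
\end{enumerate}
If $\Theta$ is built in this way from $S_{i_1},\dots,S_{i_j}$, H\"older's inequality gives $\E|\Theta_\bk|\le j^{-1}\sum_l\E|S_{i_lk_l}|^j$. The sum of this bound over all chains is at most $CQ_j(\rho)$. In particular, $T=T_3$ satisfies $\|T\|\le CQ_3(\rho)$.

The construction gives $T_1=\sum_i\E S_i=-\sum_i\E B_i$ and $T_2=\Var\sum_iS_i$. Thus $\|T_1\|\le V/\rho$. Expanding the covariances of neighboring terms gives
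\[
\|T_2-\Sigma\|\le CD\sum_i\E\|B_i\|^2+C\rho\sum_i\E\|B_i\|\le CV.
\]
By \eqref{env}, $\E\|\nabla^jf(W)\|_1\le\cA\rho^{1-j}$. Dropping $T_1$ and replacing $T_2$ by $\Sigma$ therefore costs at most $C\cA V/\rho$.

\emph{Step 3: terms of kind (a).} We have $\|W^c-W\|\le R_J$. By \eqref{env}, such a term is at most
\[
s^{-1}D^{1-j}\,\E[\|B_{i_j}\|;\fd(W)\le s+R_J].
\]
If $R_J\le8b_{i_j}$, the integrand is at most $H_{i_j}$. Otherwise, \eqref{star} bounds it by $(4D)^{-1}\sum_{l\in J}H_l$. Each vertex is the last entry of at most $CD^{j-1}$ chains, and belongs to $J$ for at most $CD^j$ chains. The total is at most $C\cH/s\le C\cA V/\rho$.

\emph{Step 4: terms of kind (b).} Put
\[
f_\bk^*(x)=\sup_{\|v\|\le8\rho}|\partial_\bk f(x+v)|,\qquad f_\bk^{**}(x)=\sup_{\|v\|\le16\rho}|\partial_\bk f(x+v)| .
\]
On $\{R_J\le8\rho\}$ we have $|\partial_\bk f(W^c)|\le f_\bk^*(W_J)\le f_\bk^{**}(W)$. Use the first inequality, then the independence of $\Theta$ and $W_J$, and then the second inequality. At both steps, bound the contribution of $\{R_J>8\rho\}$ by \eqref{env} and $\|\Theta\|\le(\rho/D)^4$. The term is then at most
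\[
\sum_\bk\E|\Theta_\bk|\,\E f_\bk^{**}(W)+\frac{2\rho}{D^4s}\,\P[R_J>8\rho,\ \fd(W)\le s+R_J].
\]
Summed over chains, the first part is at most $CQ_4(\rho)\cA\rho^{-3}$. By \eqref{star}, the probability is at most $(4\rho)^{-1}\sum_{l\in J}\E H_l$. The second part therefore sums to at most $C\cH/s\le C\cA V/\rho$. \qed

\subsection{Proof of Lemma \ref{cum}}

Put $U_i=u\cdot X_i$ and $U=\sum_iU_i$. For $I\subset[n]$ let
\[
e(I)=\sup_\xi\big\{|\E[U^2\xi]|+(\E[U\xi])^2\big\},
\]
where $\xi$ ranges over centered real functions of $(X_i)_{i\in I}$ with $|\xi|\le1$. We first show that
\begin{equation}\label{pack}
\sum_se(I_s)\le\E U^2\quad\text{if the sets $I_s$ are at pairwise graph distance at least }4 .
\end{equation}
Take an admissible $\xi_s$ for each $I_s$, with its sign chosen so that $\E[U^2\xi_s]\le0$. The $\xi_s$ are independent, so $\prod_s(1+\xi_s)$ is a probability density.

Write $\xi_S=\prod_{s\in S}\xi_s$. The expectation $\E[U_iU_{i'}\xi_S]$ vanishes unless every $N(I_s)$ with $s\in S$ contains $i$ or $i'$. The sets $N(I_s)$ are disjoint, and no edge joins two of them. It follows that $\E[U^2\xi_S]=0$ for $|S|\ge3$, and that $\E[U^2\xi_s\xi_{s'}]=2\E[U\xi_s]\E[U\xi_{s'}]$ for $s\ne s'$. Similarly, $\E[U\xi_S]=0$ for $|S|\ge2$. The variance of $U$ under the new density is therefore
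\[
\E U^2+\sum_s\E[U^2\xi_s]-\sum_s(\E[U\xi_s])^2 .
\]
Its nonnegativity proves \eqref{pack}.

Next fix $\bi\in[n]^j$, let $I$ be its set of entries, and put $V_l=X_{i_lk_l}$. Define $\xi_\theta=e^{\theta\cdot V}/\E e^{\theta\cdot V}-1$. Differentiating the joint cumulant generating function gives
\[
\kappa(U,U,V_1,\dots,V_j)=\partial_{\theta_1}\cdots\partial_{\theta_j}\big\{\E[U^2\xi_\theta]-(\E[U\xi_\theta])^2\big\}\Big|_{\theta=0}.
\]
For complex $\theta$ with $|\theta_l|\le1/(4jB)$ we have $|\xi_\theta|\le1$. Separating real and imaginary parts bounds the expression in braces by $2e(I)$. Cauchy's estimate gives
\[
|\kappa(U,U,V_1,\dots,V_j)|\le2(4jB)^je(I).
\]

A joint cumulant vanishes if its arguments split into two independent families; see Janson (1988) for this use of dependency graphs. So only those tuples $\bi$ matter that become connected after two more vertices are appended. By Cayley's formula, at most $(j+2)^jD^{j+1}$ of them have a prescribed entry at a prescribed position. Each of them is therefore within distance $3$ of at most $j^2(j+2)^jD^{j+4}$ of them, itself included. A greedy coloring splits them into that many classes, each of which satisfies \eqref{pack}. Summing over $\bi$ bounds the cumulant in the lemma by
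\[
2(4jB)^jj^2(j+2)^jD^{j+4}\,\E U^2\le D^4(Cj^2DB)^j\,u^\top\Sigma u. \qquad\qed
\]

\subsection{Proof of Lemma \ref{tube}}

Let $g_\alpha=\partial_\alpha\Psi$ and $g_{\alpha\alpha'}=\partial_\alpha\partial_{\alpha'}\Psi$. Conditioning on $G_\alpha=r_\alpha$ shows that $\sum_{\alpha'}\Gamma_{\alpha\alpha'}g_{\alpha\alpha'}=-r_\alpha g_\alpha$. Therefore
\[
\Delta_\Gamma\Psi=-\sum_\alpha r_\alpha g_\alpha,\qquad
\partial_\one g_\alpha=-r_\alpha g_\alpha+\sum_{\alpha'\ne\alpha}(1-\Gamma_{\alpha\alpha'})g_{\alpha\alpha'},
\]
and hence
\[
-\partial_\one\Delta_\Gamma\Psi=\sum_\alpha(1-r_\alpha^2)g_\alpha+\sum_{\alpha<\alpha'}(r_\alpha+r_{\alpha'})(1-\Gamma_{\alpha\alpha'})g_{\alpha\alpha'} .
\]
The first sum is at most $\partial_\one\Psi$.

Write $G_\alpha=v_\alpha\cdot Z$ with linearly independent unit vectors $v_\alpha$, and let $P=\{z:v_\alpha\cdot z\le r_\alpha\text{ for all }\alpha\}$. Fix a pair $\alpha<\alpha'$, and let $\vartheta\in(0,\pi)$ be the angle between $v_\alpha$ and $v_{\alpha'}$. Let $z_0$ be the point of their span at which both constraints are equalities. Let $Z^\perp$ be the projection of $Z$ onto the orthogonal complement of this span, and put $q=\P[z_0+Z^\perp\in P]$. With $\varphi_2$ the standard planar Gaussian density,
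\[
g_{\alpha\alpha'}=\frac{q\,\varphi_2(z_0)}{\sin\vartheta},\qquad r_\alpha+r_{\alpha'}\le2\cos(\vartheta/2)|z_0|_2,\qquad1-\Gamma_{\alpha\alpha'}=2\sin^2(\vartheta/2).
\]
The term for this pair is thus at most $\vartheta q|z_0|_2\varphi_2(z_0)$. If $|z_0|_2^2>\ell$, this is at most $Ce^{-\ell/4}$.

Otherwise, consider the points $z+sv_\alpha+s'v_{\alpha'}$, where $z$ lies in the relative interior of the face of $P$ defined by this pair, $s,s'>0$, and $|sv_\alpha+s'v_{\alpha'}|_2\le\ell^{-1/2}$. This set has Gaussian measure at least $c\vartheta\ell^{-1}q\,\varphi_2(z_0)$. The term is therefore at most $C\ell^{3/2}$ times its measure.

The sets for different pairs are disjoint, because $z$ is the unique nearest point of $P$. They lie outside $P$ and within Euclidean distance $\ell^{-1/2}$ of it, so they are contained in $\{z':0<\max_\alpha(v_\alpha\cdot z'-r_\alpha)\le\ell^{-1/2}\}$. Summing over pairs proves the lemma. \qed

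\end{document}
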